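\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfD}{\mathsf D}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\rank}{rank}

\title{An Elementary Proof of the Limit Theorems for Persistent Homology of Multiparameter Complex Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hino and Kanazawa proved a law of large numbers for persistent Betti numbers of multiparameter complex processes, with a limit given by a maximum over the fixed points of a finite-dimensional map. We give a short, self-contained proof of this theorem under the same hypotheses. The Cauchy--Schwarz inequality on finite trees bounds the relevant nullity from above by the value of one fixed point. A telescoping inequality for zero--one messages along a matching bounds it from below by the value of every fixed point. No spectral measures or operators on infinite trees are needed. We also deduce their two limit theorems for persistence diagrams.
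\end{abstract}

\section{Introduction}

Betti numbers of sparse random simplicial complexes are governed by ranks of sparse random matrices. Linial and Peled~\cite{LP16} found their asymptotics for the Linial--Meshulam complex, and Kanazawa~\cite{Kan} extended the result to the Costa--Farber model~\cite{CF}. For growing complexes, the corresponding invariants are persistent Betti numbers and persistence diagrams. M\'esz\'aros~\cite{Me25} determined their limits for a variant of the Linial--Meshulam process, and Hino and Kanazawa~\cite{HK26} recently treated the general multiparameter complex process.

In this paper, we reprove the three main theorems of~\cite{HK26}. The central one is the law of large numbers for persistent Betti numbers, whose spectral proof we replace by two inequalities for finite matrices. Homology is reduced, with coefficients in a field of characteristic zero, and $k\ge0$ is fixed. We use the conventions $0/0:=0$ and $0^0:=1$.

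\subsection{Multiparameter Complex Processes}

Let $p_0,p_1,\ldots$ be distribution functions on $[0,\infty]$. Give the nonempty subsets $\rho$ of $[n]:=\{1,\ldots,n\}$ independent weights $w_\rho$, where $w_\rho$ has distribution function $p_{\dim\rho}$. The \emph{multiparameter complex process} is
\[
X_n(t):=\{\sigma\subset[n]\mid w_\rho\le t\text{ for all }\emptyset\ne\rho\subset\sigma\}.
\]
Set $q_{-1}:=1$ and
\[
q_j(t):=\prod_{i=0}^jp_i(t)^{\binom{j+1}{i+1}},\qquad
r_k(t):=\prod_{i=0}^{k+1}p_i(t)^{\binom{k+1}i}.
\]
A given $j$-simplex is present at time $t$ with probability $q_j(t)$, and $q_{k+1}=q_kr_k$. We write $f_j(X)$ for the number of $j$-simplices of $X$. For complexes $K\subset X$, the \emph{persistent Betti number} $\beta_k(K\subset X)$ is the rank of $H_k(K)\to H_k(X)$.

\subsection{Main Results}

\subsubsection*{Persistent Betti numbers}

We recall the limiting constant from~\cite{HK26}. Fix $c>0$ and $\bm\theta\in[0,1]^{k+2}$, with coordinates $\theta_0,\ldots,\theta_{k+1}$. For $\ell\in\{k,k+1\}$, let $\cT_\ell$ be the set of \emph{types}, that is, of zero--one labelings of the nonempty subsets of $[\ell+1]$. Let $\theta^{(\xi)}$ be the probability of the type $\xi$ when the labels are independent and $\rho$ is labeled $1$ with probability $\theta_{\dim\rho}$. The all-one type in $\cT_k$ is denoted by $1_k$.

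For $\zeta\in\cT_{k+1}$ and $j\in[k+2]$, define $\zeta_j\in\cT_k$ by deleting the vertex $j$ and renaming $j+1,\ldots,k+2,1,\ldots,j-1$ as $1,\ldots,k+1$. For $u\in[0,1]^{\cT_k}$ and $\xi\in\cT_k$, put
\begin{align*}
\lambda^{(\xi)}(u)&:=c\sum_{\zeta\colon\zeta_{k+2}=\xi}\frac{\theta^{(\zeta)}}{\theta^{(\xi)}}\prod_{j=1}^{k+1}\bigl(1-u^{(\zeta_j)}\bigr),
\qquad
\Phi^{(\xi)}(u):=\1_{\{\xi\ne1_k\}}\exp\bigl(-\lambda^{(\xi)}(u)\bigr),\\
\Psi(u)&:=\sum_\xi\theta^{(\xi)}u^{(\xi)}
+c\sum_\zeta\theta^{(\zeta)}u^{(\zeta_{k+2})}\prod_{j=1}^{k+1}\bigl(1-u^{(\zeta_j)}\bigr)
-\frac c{k+2}\Bigl(1-\sum_\zeta\theta^{(\zeta)}\prod_{j=1}^{k+2}\bigl(1-u^{(\zeta_j)}\bigr)\Bigr),
\end{align*}
and
\[
h_k(c,\bm\theta):=\max\{\Psi(u)\mid u=\Phi(u)\}.
\]
The fixed-point set is compact, and it is nonempty by Brouwer's theorem. For $\bm\theta=\bm0$ only the all-zero types have positive weight, so $h_k(c,\bm0)$ equals
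\[
h_k(c):=\max\Bigl\{u+cu(1-u)^{k+1}-\tfrac c{k+2}\bigl(1-(1-u)^{k+2}\bigr)\Bigm|u\in[0,1],\ u=e^{-c(1-u)^{k+1}}\Bigr\}.
\]

\begin{thm}[{\cite[Theorem~1.1]{HK26}}]\label{thm:PB}
Let $0\le s_n\le t_n<\infty$, and suppose that
\[
\tbinom n{k+1}q_k(t_n)\to\infty,\qquad nr_k(t_n)\to c\in(0,\infty),\qquad
\frac{p_j(s_n)}{p_j(t_n)}\to\theta_j\quad(0\le j\le k+1).
\]
Then, for every $p\in[1,\infty)$,
\[
\frac{\beta_k(X_n(s_n)\subset X_n(t_n))}{\binom n{k+1}q_k(t_n)}\xrightarrow{L^p}h_k(c)-h_k(c,\bm\theta).
\]
\end{thm}

\subsubsection*{Persistence diagrams}

Define the time change $\varphi_n(x):=\inf\{t\in[0,\infty]\mid r_k(t)>x/n\}$, with $\inf\emptyset:=\infty$, and set $\tilde X_n(x):=X_n(\varphi_n(x))$. This is the full simplex when $x\ge n$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] $N_n:=\binom n{k+1}q_k(\varphi_n(1))\to\infty$.
\item[(C2)] $r_k(0)=0$, and $r_k$ is continuous on an interval $[0,t_0]$ with $r_k(t_0)>0$.
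\item[(C3)] For all $0<x<y<\infty$, the vector $\bigl(p_j(\varphi_n(x))/p_j(\varphi_n(y))\bigr)_{j=0}^{k+1}$ has a limit $\bm\theta_k(x,y)$.
\end{enumerate}
Under these conditions, $\Theta_{k,n}(y):=q_k(\varphi_n(y))/q_k(\varphi_n(1))$ has a limit $\Theta_k(y)$ for $y>0$; see Section~\ref{sec:PD}.

Let $\Delta:=\{(x,y)\in[0,\infty]^2\mid x<y\}$, with the subspace topology, and let $\Delta_\fin:=\Delta\cap[0,\infty)^2$. The $k$th persistence diagram of $\tilde X_n$ is the counting measure of its birth--death pairs. It gives the quadrant $Q(x,y):=[0,x]\times(y,\infty]$ the mass $\beta_k(\tilde X_n(x)\subset\tilde X_n(y))$. Let $\sfD_{k,n}$ be this measure divided by $N_n$.

\begin{thm}[{\cite[Theorems~1.3 and~1.4]{HK26}}]\label{thm:PD}
Assume \textup{(C1)--(C3)}.
\begin{enumerate}
\item[\upshape(1)] There is a unique finite measure $\sfD_k$ on $\Delta$ such that
\begin{equation}\label{eq:quad}
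\sfD_k(Q(x,y))=\Theta_k(y)\bigl\{h_k(y)-h_k(y,\bm\theta_k(x,y))\bigr\},\qquad0<x<y<\infty.
\end{equation}
In the weak topology, $\sfD_{k,n}\to\sfD_k$ in probability and $\E[\sfD_{k,n}]\to\sfD_k$.
\item[\upshape(2)] The measure $\sfD_k$ is concentrated on $\Delta_\fin$. Suppose that $f$ is continuous on $\Delta_\fin$ and that $|f(x,y)|\le C(1+y^\alpha)\{1+(y-x)^{-\gamma}\}$ for some $\alpha\ge0$ and $\gamma\in[0,1)$. Then $f$ is $\sfD_k$-integrable and $\int f\,d\sfD_{k,n}\to\int f\,d\sfD_k$ in $L^1$.
\end{enumerate}
\end{thm}

\subsection{Proof Strategy and Related Work}

As in~\cite{Me25,HK26}, Theorem~\ref{thm:PB} reduces to finding the nullity of a coboundary matrix with some columns deleted. The proof in~\cite{HK26} then establishes essential self-adjointness on the limiting tree, continuity of rooted spectral measures, a bound on small eigenvalues, and a resolvent recursion. It compares the solutions of a distributional equation in the stochastic order, and it imports one-root and two-root local limit theorems from~\cite{Kan}. We use only the one-root limit, which we prove by counting.

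For the upper bound, we estimate the diagonal of the projection onto the kernel by Cauchy--Schwarz. This produces the recursion of Bordenave, Lelarge, and Salez~\cite{BLS11} and Linial and Peled~\cite{LP16} directly on a finite tree. The symmetrization that evaluates its mean is also theirs, and its version with types is due to~\cite{HK26}. The kernel projection appears in this context in~\cite{LP17}, and local approximations of it appear in~\cite{Me20}.

For the lower bound, we use the fact that a nonsingular minor contains a matching. This link between ranks and matchings was exploited by Lelarge~\cite{Le13}. Variational formulas for matchings on Galton--Watson trees are proved in~\cite{BLS13} and, with types, in~\cite{ASY}. The closest precedent for our argument is~\cite[Theorem~2]{Le14}, which builds a half-integral vertex cover from zero--one messages that are fixed by two rounds of updates.

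The new step is Lemma~\ref{lem:telescope}. For \emph{arbitrary} initial messages, the amount by which such a cover fails on an edge is bounded by a quantity that telescopes in time. The messages therefore need not converge. It suffices that their law be stationary, and stationarity is exactly the equation $u=\Phi(u)$. This handles all fixed points at once, which matters because the maximum need not be attained at an extremal one~\cite{HK26}.

Apart from textbook tools, the proof of Theorem~\ref{thm:PB} uses no outside result. The passage to diagrams follows the plan of~\cite{HST,HK26}. Like~\cite{HK26}, it uses the published Betti number bound~\cite[Theorem~3.6]{HK19}.

\subsection*{Organization of the paper}

Section~\ref{sec:pre} introduces the matrix and the limiting tree. Section~\ref{sec:bounds} proves the two bounds, and Section~\ref{sec:PB} completes the proof of Theorem~\ref{thm:PB}. Theorem~\ref{thm:PD} is proved in Section~\ref{sec:PD}, using a tail estimate from Appendix~\ref{app}.

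\section{Preliminaries}\label{sec:pre}

In Sections~\ref{sec:pre}--\ref{sec:PB}, we assume the hypotheses of Theorem~\ref{thm:PB} and take $n$ large. We write
\[
X:=X_n(t_n),\qquad K:=X_n(s_n),\qquad N:=\tbinom n{k+1}q_k(t_n),
\]
and evaluate $p_j,q_j,r_k$ at $t_n$ unless stated otherwise. We also allow $s_n=-1$, with $p_j(-1):=0$. This covers the case $K=\{\emptyset\}$, $\bm\theta=\bm0$.

\subsection{Persistent Betti Numbers and Nullities}

Orient simplices by the order of $[n]$. Let $A$ be the coboundary matrix whose rows are the $(k+1)$-simplices of $X$ and whose columns are the $k$-simplices of $X$ outside $K$. An entry is $\pm1$ if the column is a face of the row, and $0$ otherwise. Denote the nullity of $A$ by $\nu(K,X)$. Since $A$ has integer entries, we may work over $\mathbb R$.

\begin{lem}\label{lem:reduce}
We have $0\le\nu(\{\emptyset\},X)-\nu(K,X)-\beta_k(K\subset X)\le f_{k-1}(X)$.
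\end{lem}

\begin{proof}
Let $A_0$ be the matrix for $K=\{\emptyset\}$. Its row space is the space of $k$-boundaries of $X$. Deleting the coordinates in $K$ maps this space onto the row space of $A$, and the kernel consists of the cycles of $K$ that bound in $X$. Hence, with $\partial_k^K$ the boundary map of $K$,
\[
\beta_k(K\subset X)=f_k(K)-\rank\partial_k^K-(\rank A_0-\rank A)
=\nu(\{\emptyset\},X)-\nu(K,X)-\rank\partial_k^K.
\]
Finally, $\rank\partial_k^K\le f_{k-1}(X)$.
\end{proof}

\subsection{Face Counts}

Set $\varepsilon_n:=\prod_{j=1}^{k+1}p_j^{\binom k{j-1}}$. Given an edge of a $(k+1)$-simplex, this is the probability that all faces containing that edge have weight at most $t_n$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[\upshape(1)] We have $\varepsilon_n\to0$, $\E[f_{k-1}(X)]/N\to0$, and $\E[f_{k+1}(X)]/N\to c/(k+2)$.
\item[\upshape(2)] Every moment of $f_k(X)/N$ is bounded in $n$. The expected number of ordered pairs of intersecting simplices of $X$ with dimensions in $\{k,k+1\}$ is $o(N^2)$.
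\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $m_j:=n^{j+1}q_j$, so that $m_k\sim(k+1)!\,N$ and $m_{k+1}\sim cm_k$. The exponent of $p_i$ in $q_j^{1/(j+1)}$ is $\binom ji/(i+1)$, which is nondecreasing in $j$. Thus $m_j^{1/(j+1)}\ge m_k^{1/(k+1)}$ for $0\le j\le k$, and so $m_j\to\infty$ for $0\le j\le k+1$. Since $\binom{k+1}j\le(k+1)\binom k{j-1}$ for $j\ge1$, we have
\[
\varepsilon_n^{k+1}\le r_k/p_0=nr_k/m_0\to0.
\]
Pascal's rule gives $m_{k-1}/m_k=\varepsilon_n/(nr_k)\to0$. The assertions follow from $\E[f_j(X)]\sim m_j/(j+1)!$.

(2) Let $V\subset[n]$ have bounded size, and condition on the weights of the subsets of $V$. Let $a\in\{k,k+1\}$. An $a$-simplex with exactly $j+1$ vertices in $V$ is present with conditional probability at most $q_a/q_j$, and there are $O(n^{a-j})$ such simplices. Their expected number in $X$ is therefore $O(m_a/m_j)$. This is $O(N)$ for $j=-1$ and $o(N)$ for $j\ge0$.

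Taking $V$ to be one simplex gives the bound on pairs. Taking $V$ to be a union of $i$ simplices gives $\E[f_k(X)^{i+1}]\le O(N)\,\E[f_k(X)^i]$, which bounds the moments.
\end{proof}

\subsection{The Incidence Graph and Its Limiting Tree}

Types refer to an order of the vertices, so we use an ordered version $G$ of the incidence graph of $X$. It has two kinds of nodes. The \emph{variables} are the ordered $k$-simplices of $X$. The \emph{equations} are the cyclically ordered $(k+1)$-simplices of $X$. The equation $[z_1,\ldots,z_{k+2}]$ is adjacent to the $k+2$ variables
\begin{equation}\label{eq:faces}
(z_{j+1},\ldots,z_{k+2},z_1,\ldots,z_{j-1}),\qquad j\in[k+2].
\end{equation}
Thus the variable $(z_1,\ldots,z_{k+1})$ has one neighbor $[z_1,\ldots,z_{k+1},z]$ for each $(k+1)$-simplex containing it. Every $k$-simplex and every $(k+1)$-simplex is represented by $(k+1)!$ nodes.

Label each nonempty $\rho\in X$ by $\1_{\{w_\rho\le s_n\}}$. An ordered simplex $(z_1,z_2,\ldots)$ then acquires a type through the identification $j\mapsto z_j$. We call a variable \emph{frozen} if its type is $1_k$, that is, if its simplex lies in $K$.

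For a variable $v$, let $G_l(v)$ be the tree of nonbacktracking walks in $G$ of length at most $2l$ starting at $v$. Its variables have \emph{depths} $0,\ldots,l$. An equation $[z_1,\ldots,z_{k+2}]$ entered from $(z_1,\ldots,z_{k+1})$ has \emph{new vertex} $z_{k+2}$, and we give it the type $\zeta$ of $(z_1,\ldots,z_{k+2})$. Its children are the variables~\eqref{eq:faces} with $j\le k+1$, and the $j$th child has type $\zeta_j$. Sibling equations are listed in the order of their new vertices.

We call $G_l(v)$ \emph{fresh} if its new vertices are distinct and lie outside $v$. Distinct variables of a fresh tree represent distinct simplices, because the last vertex introduced into a non-root variable identifies its parent equation.

The limiting tree $T$ is defined as follows. Its root is a variable, of type $\xi$ with probability $\theta^{(\xi)}$. A variable of type $\xi$ has a Poisson$(c)$ number of equations as children. Their types are independent, and each $\zeta$ with $\zeta_{k+2}=\xi$ has probability $\theta^{(\zeta)}/\theta^{(\xi)}$. An equation of type $\zeta$ has $k+1$ children, of types $\zeta_1,\ldots,\zeta_{k+1}$. We write $\P_\xi$ for the law of $T$ started from type $\xi$. If $\theta^{(\xi)}=0$, we let the root have no children, in accordance with $0/0=0$.

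The following is the one-root limit of~\cite{Kan,HK26} in our notation. We prove it in Section~\ref{ssec:local}.

\begin{prop}\label{prop:local}
Fix $l$, let $v_o:=(1,\ldots,k+1)$, and condition on $[k+1]\in X$. Then $G_l(v_o)$ is fresh with probability tending to one. As a tree with types, it converges in total variation to the truncation of $T$ at depth $l$.
\end{prop}

By symmetry, if $F(v)\ge0$ does not depend on the names of the vertices, then
\begin{equation}\label{eq:root}
\E\Bigl[\frac1{(k+1)!}\sum_vF(v)\Bigr]=N\,\E\bigl[F(v_o)\bigm|[k+1]\in X\bigr].
\end{equation}

We next record the identities on $T$ that are used in both bounds. For an equation $e$ adjacent to the root, let $T_{e,1},\ldots,T_{e,k+1}$ be the subtrees at its children, and let $T-e$ be the tree with $e$ and its descendants removed. Draw $\zeta\in\cT_{k+1}$ with probability $\theta^{(\zeta)}$ and, given $\zeta$, draw independent trees $T_1,\ldots,T_{k+2}$ with laws $\P_{\zeta_1},\ldots,\P_{\zeta_{k+2}}$. Rotating $[k+2]$ preserves $\theta^{(\zeta)}$ and shifts the $\zeta_j$ cyclically. Hence the law of $(T_1,\ldots,T_{k+2})$ is invariant under cyclic shifts. The Poisson probabilities satisfy $m\pi_m=c\pi_{m-1}$, which gives the Mecke formula
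\begin{equation}\label{eq:mecke}
\E\sum_eF(T_{e,1},\ldots,T_{e,k+1},T-e)=c\,\E F(T_1,\ldots,T_{k+2}),\qquad F\ge0.
\end{equation}

\begin{lem}\label{lem:tree}
Let $\mathcal E$ be a measurable set of trees, and put $u^{(\xi)}:=\P_\xi(T\in\mathcal E)$. Let $B$ count the equations $e$ at the root for which no $T_{e,j}$ lies in $\mathcal E$. Let $Z$ count the $j\in[k+2]$ with $T_j\in\mathcal E$. Then $B$ is Poisson with mean $\lambda^{(\xi)}(u)$ under $\P_\xi$, and
\begin{align}
\Phi^{(\xi)}(u)&=\P_\xi(\text{the root is not frozen and }B=0),\label{eq:Phi}\\
\sum_\xi\theta^{(\xi)}u^{(\xi)}\lambda^{(\xi)}(u)&=\frac c{k+2}\,\P(Z=1),\label{eq:one}\\
\Psi(u)&=\sum_\xi\theta^{(\xi)}u^{(\xi)}-\frac c{k+2}\,\P(Z\ge2).\label{eq:Psi}
\end{align}
\end{lem}

\begin{proof}
The law of $B$ follows from Poisson thinning, and it gives~\eqref{eq:Phi}. The left side of~\eqref{eq:one} is the second term of $\Psi(u)$. It equals $c$ times the probability that $T_{k+2}$ is the only $T_j$ in $\mathcal E$, so cyclic invariance gives~\eqref{eq:one}. The last term of $\Psi(u)$ is $-\frac c{k+2}\P(Z\ge1)$, which gives~\eqref{eq:Psi}.
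\end{proof}

Both~\eqref{eq:mecke} and Lemma~\ref{lem:tree} remain valid, with the same proofs, if the variables also carry independent random bits whose laws depend only on their types.

\section{Bounds on the Expected Nullity}\label{sec:bounds}

The goal of this section is the following.

\begin{prop}\label{prop:mean}
We have $\E[\nu(K,X)]/N\to h_k(c,\bm\theta)$.
\end{prop}

\subsection{The Upper Bound}

For any tree of the above kind, define $x_0(T):=1$ and
\begin{equation}\label{eq:rec}
x_{l+1}(T):=\1_{\{\text{root not frozen}\}}\Bigl(1+\sum_e\frac1{S_e}\Bigr)^{-1},\qquad S_e:=\sum_{j=1}^{k+1}x_l(T_{e,j}),
\end{equation}
where $1/0=\infty$ and $1/\infty=0$. The number $x_l(T)$ depends only on the truncation at depth $l$.

\begin{lem}\label{lem:CS}
Let $\phi\in\ker A$, extended by zero to the $k$-simplices of $K$. Write $\phi(v)$ for its value on the simplex represented by $v$. If $G_l(v)$ is fresh, then $\phi(v)^2\le x_l(G_l(v))\,\|\phi\|^2$.
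\end{lem}

\begin{proof}
For a variable $v'$ at depth $d$, let $x(v')$ be the value of $x_{l-d}$ on the subtree at $v'$, and let $E(v')$ be the sum of $\phi^2$ over the variables of that subtree. We prove $\phi(v')^2\le x(v')E(v')$ by downward induction on $d$.

The claim is trivial if $d=l$ or $\phi(v')=0$. Otherwise $v'$ is not frozen. Let $e$ be a child of $v'$, with children $v_1,\ldots,v_{k+1}$ and $S_e=\sum_jx(v_j)$. The corresponding row of $A\phi=0$ and the Cauchy--Schwarz inequality give
\[
|\phi(v')|\le\sum_j|\phi(v_j)|\le\sum_j\sqrt{x(v_j)E(v_j)}\le\Bigl(S_e\sum_jE(v_j)\Bigr)^{1/2}.
\]
Thus $S_e>0$ and $\sum_jE(v_j)\ge\phi(v')^2/S_e$. Summing over $e$, we get $E(v')\ge\phi(v')^2(1+\sum_e1/S_e)$, which is the claim. Freshness gives $E(v)\le\|\phi\|^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:mean}]
Let $\Pi$ be the orthogonal projection onto $\ker A$, in the space of functions on the $k$-simplices of $X$. Its column $\phi$ indexed by $\sigma$ satisfies $\phi(\sigma)=\|\phi\|^2=\Pi_{\sigma\sigma}\le1$. By Lemma~\ref{lem:CS}, $\Pi_{\sigma\sigma}\le x_l(G_l(v))$ whenever $v$ represents $\sigma$ and $G_l(v)$ is fresh. Since $\nu(K,X)=\sum_\sigma\Pi_{\sigma\sigma}$, Proposition~\ref{prop:local} and~\eqref{eq:root} yield
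\[
\limsup_n\E[\nu(K,X)]/N\le\E[x_l(T)]\qquad\text{for every }l.
\]
The recursion~\eqref{eq:rec} is continuous and nondecreasing in its inputs, and $x_1\le x_0$. Hence $x_l$ decreases to a function $x$ that satisfies~\eqref{eq:rec} with the subscripts $l$ and $l+1$ removed. It remains to show that $\E[x(T)]\le h_k(c,\bm\theta)$.

Apply Lemma~\ref{lem:tree} with $\mathcal E=\{x>0\}$. We have $x(T)>0$ exactly when the root is not frozen and $B=0$, so $u=\Phi(u)$ by~\eqref{eq:Phi}. For each $e$ at the root, $x(T)>0$ if and only if both $x(T-e)$ and $S_e$ are positive. In that case $1/x(T)=1/x(T-e)+1/S_e$ and $1-x(T)=\sum_ex(T)/S_e$. Therefore
\[
\1_{\{x(T)>0\}}-x(T)=\sum_e\frac{x(T-e)}{x(T-e)+S_e}\,\1_{\{x(T-e)>0,\ S_e>0\}}.
\]
By~\eqref{eq:mecke} and cyclic invariance,
\[
\sum_\xi\theta^{(\xi)}u^{(\xi)}-\E[x(T)]
=c\,\E\Bigl[\frac{x(T_{k+2})}{x(T_1)+\cdots+x(T_{k+2})}\,\1_{\{Z\ge2\}}\Bigr]
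=\frac c{k+2}\,\P(Z\ge2).
\]
Now~\eqref{eq:Psi} gives $\E[x(T)]=\Psi(u)\le h_k(c,\bm\theta)$.
\end{proof}

\subsection{The Lower Bound}

Start with arbitrary messages $a^0_{v\to e}\in\{0,1\}$ on the edges of $G$. For $i\ge0$, define
\[
b^i_{e\to v}:=\prod_{v'\sim e,\ v'\ne v}\bigl(1-a^i_{v'\to e}\bigr),\qquad
a^{i+1}_{v\to e}:=\1_{\{v\text{ not frozen}\}}\prod_{e'\sim v,\ e'\ne e}\bigl(1-b^i_{e'\to v}\bigr).
\]
Let $g(m):=\max\{1-m/2,0\}$, and give the nodes the scores
\[
y^i_v:=\1_{\{v\text{ not frozen}\}}\,g\Bigl(\sum_{e\sim v}b^i_{e\to v}\Bigr),\qquad
y^i_e:=g\Bigl(\sum_{v\sim e}a^i_{v\to e}\Bigr).
\]
Put $Y^i_v:=y^i_v+\frac1{k+2}\sum_{e\sim v}y^i_e$, so that $\sum_vY^i_v$ is the total score at step $i$.

\begin{lem}\label{lem:telescope}
For every $L\ge1$ and all initial messages,
\[
\frac1L\sum_{i=0}^{L-1}\frac1{(k+1)!}\sum_vY^i_v\le\nu(K,X)+f_{k+1}(X)+\frac{f_k(X)}{2L}.
\]
\end{lem}

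\begin{proof}
For $b\in\{0,1\}$ and an integer $m\ge0$, we have $2g(b+m)\le1-b+\1_{\{m=0\}}$. Apply this at both ends of an edge $ve$ with $v$ not frozen:
\[
2y^i_v\le1-b^i_{e\to v}+a^{i+1}_{v\to e},\qquad
2y^i_e\le1-a^i_{v\to e}+b^i_{e\to v}.
\]
Adding gives
\begin{equation}\label{eq:key}
y^i_v+y^i_e\le1+\tfrac12\bigl(a^{i+1}_{v\to e}-a^i_{v\to e}\bigr).
\end{equation}
Hence the average of $y^i_v+y^i_e$ over $0\le i<L$ is at most $1+1/(2L)$.

A nonzero term in the determinant of a maximal nonsingular minor of $A$ matches $\rank A$ columns with distinct incident rows. Each matched pair lifts to $(k+1)!$ disjoint edges of $G$. We obtain a matching of size $(k+1)!\rank A$ that avoids the frozen variables. Frozen variables have score $0$, and every other unmatched node has score at most $1$. So the time average of the total score, divided by $(k+1)!$, is at most
\[
\bigl(f_k(X)-f_k(K)\bigr)+f_{k+1}(X)-2\rank A+\Bigl(1+\frac1{2L}\Bigr)\rank A.
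\]
The lemma follows, since $\nu(K,X)=f_k(X)-f_k(K)-\rank A$ and $\rank A\le f_k(X)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:mean}]
Let $u$ be any fixed point of $\Phi$. Give the variables of $G$ and of $T$ conditionally independent bits, where a variable of type $\xi$ has bit $1$ with probability $u^{(\xi)}$. Let $a^0_{v\to e}$ be the bit of $v$.

On a tree with bits, let $a_0(T)$ be the bit of the root. Recursively, let $a_{i+1}(T)$ be the indicator that the root is not frozen and that every equation $e$ at the root has $a_i(T_{e,j})=1$ for some $j$. By~\eqref{eq:Phi} and induction,
\[
\P_\xi(a_i(T)=1)=u^{(\xi)}\qquad\text{for all $i$ and $\xi$.}
\]
Take $B$ and $Z$ as in Lemma~\ref{lem:tree} for $\mathcal E=\{a_i=1\}$. Unrolling the message updates shows that $Y^i_v=Y_i(G_L(v))$ for $i<L$, where
\[
Y_i(T):=\1_{\{\text{root not frozen}\}}\,g(B)+\frac1{k+2}\sum_eg\Bigl(a_i(T-e)+\sum_{j=1}^{k+1}a_i(T_{e,j})\Bigr).
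\]
Under $\P_\xi$, the variable $B$ is Poisson, so the first term has mean $\Phi^{(\xi)}(u)\bigl(1+\lambda^{(\xi)}(u)/2\bigr)$. By~\eqref{eq:mecke}, the sum over $e$ has mean $c\,\E[g(Z)]$. Using $u=\Phi(u)$, \eqref{eq:one}, and~\eqref{eq:Psi}, we obtain
\[
\E[Y_i(T)]=\sum_\xi\theta^{(\xi)}u^{(\xi)}+\frac c{k+2}\Bigl(\tfrac12\P(Z=1)+\P(Z=0)+\tfrac12\P(Z=1)\Bigr)=\Psi(u)+\frac c{k+2}.
\]
On a fresh tree the bits are conditionally independent, so Proposition~\ref{prop:local} also holds with bits. Take expectations in Lemma~\ref{lem:telescope}. Since $Y_i\ge0$, Fatou's lemma, \eqref{eq:root}, and Lemma~\ref{lem:count}(1) give
\[
\Psi(u)+\frac c{k+2}\le\liminf_n\frac{\E[\nu(K,X)]}N+\frac c{k+2}+\frac1{2L}.
\]
Let $L\to\infty$ and maximize over $u$.
\end{proof}

\section{Convergence of Persistent Betti Numbers}\label{sec:PB}

\subsection{Proof of Theorem~\ref{thm:PB}}

We use the Efron--Stein inequality~\cite[Theorem~3.1]{BLM}. It states that a square-integrable function $F$ of independent variables $(w_\rho)$ satisfies $\operatorname{Var}F\le\frac12\sum_\rho\E[(F-F^\rho)^2]$, where $F^\rho$ is obtained by resampling $w_\rho$.

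\begin{proof}[Proof of Theorem~\ref{thm:PB}]
Let $D_\rho$ count the simplices of $X$ of dimension $k$ or $k+1$ that contain $\rho$, and let $D'_\rho$ be this count after resampling $w_\rho$. Resampling can add or remove only those rows and columns of $A$ that contain $\rho$. Each addition or removal changes the nullity by at most one. Thus $\nu(K,X)$ changes by at most $D_\rho+D'_\rho$, and
\[
\operatorname{Var}\nu(K,X)\le2\sum_{\rho\ne\emptyset}\E[D_\rho^2].
\]
The sum $\sum_\rho D_\rho^2$ is at most $2^{k+2}$ times the number of pairs in Lemma~\ref{lem:count}(2), so the variance is $o(N^2)$. Together with Proposition~\ref{prop:mean}, this gives $\nu(K,X)/N\to h_k(c,\bm\theta)$ in probability. The case $s_n=-1$ gives $\nu(\{\emptyset\},X)/N\to h_k(c)$.

Lemmas~\ref{lem:reduce} and~\ref{lem:count}(1) now yield the theorem with convergence in probability. Since $0\le\beta_k(K\subset X)\le f_k(X)$, the moment bounds in Lemma~\ref{lem:count}(2) give convergence in every $L^p$.
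\end{proof}

\subsection{The Local Limit}\label{ssec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
All probabilities concerning $X$ are conditional on $[k+1]\in X$. Fix a \emph{shape}, that is, a possible truncation of $T$ at depth $l$ with its types erased. Suppose that it has $M$ equations and $I$ \emph{interior} variables, meaning variables of depth less than $l$. Let $d_1,\ldots,d_I$ be the numbers of children of the interior variables. This shape has probability $e^{-cI}c^M/\prod_id_i!$ in $T$.

A \emph{realization} assigns distinct new vertices outside $[k+1]$ to the equations, in increasing order along each list of siblings. There are $(1+o(1))n^M/\prod_id_i!$ realizations. Fix one, and let $Y$ be the complex that it generates, with vertex set $V$. Each equation adds a cone with a new apex over a $k$-simplex already present. Induction therefore shows that
\begin{itemize}
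\item $\P(Y\subset X)=r_k^M$;
\item the $(k+1)$-simplices of $Y$ are those of the equations;
\item a subset of $V$ belongs to $Y$ whenever all its edges do.
\end{itemize}
Condition on $Y\subset X$. Then $G_l(v_o)$ equals our realization exactly when $X$ contains no $(k+1)$-simplex $\sigma\cup\{z\}\notin Y$ with $\sigma$ the simplex of an interior variable.

If $z\in V$, such a simplex has an edge outside $Y$. No face containing that edge lies in $Y$, so the simplex is present with probability at most $\varepsilon_n$. There are boundedly many simplices of this kind, so they contribute $o(1)$.

If $z\notin V$, each of the $I$ simplices $\sigma\cup\{z\}$ is present with probability $r_k$. Two of them are both present with probability at most $r_k\varepsilon_n$, because the second has an edge at $z$ that the first lacks. By the Bonferroni inequalities, at least one is present with probability $Ir_k(1+o(1))$. For different $z\notin V$, these events involve disjoint sets of weights. Hence none occurs with probability $e^{-cI}+o(1)$.

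Different realizations give disjoint events. Thus $G_l(v_o)$ is fresh and has the given shape with probability
\[
\frac{(nr_k)^M}{\prod_id_i!}\bigl(e^{-cI}+o(1)\bigr)\longrightarrow\frac{e^{-cI}c^M}{\prod_id_i!}.
\]
Given $X$, the labels are independent, and a $j$-simplex is labeled $1$ with probability $p_j(s_n)/p_j(t_n)\to\theta_j$. In a fresh tree, the faces introduced by an equation are precisely those containing its new vertex. So the conditional law of the types converges to that in $T$. The limiting probabilities of the fresh trees with types sum to one, and Scheff\'e's lemma gives both assertions.
\end{proof}

\section{Convergence of Persistence Diagrams}\label{sec:PD}

From now on, assume (C1)--(C3). Write $q:=q_k$, $r:=r_k$, $\delta:=r(t_0)$, and $\mu_n:=\E[\sfD_{k,n}]$, and take $n\ge n_0$ with $n_0$ large. Condition (C2) gives $r(\varphi_n(x))=x/n$ for $0\le x<\delta n$. Since $r$ is right-continuous and at most $1$,
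\begin{equation}\label{eq:clock}
\min\{x/n,1\}\le r(\varphi_n(x))\le x/(\delta n),\qquad x\ge0.
\end{equation}
The inequality $\binom{k+1}{j+1}\le(k+1)\binom{k+1}j$ gives
\begin{equation}\label{eq:qr}
\frac{q(s)}{q(t)}\ge\Bigl(\frac{r(s)}{r(t)}\Bigr)^{k+1}\qquad\text{if $s\le t$ and $r(t)>0$.}
\end{equation}
Hence $\Theta_{k,n}(y)\le(y/\delta)^{k+1}$ for $y\ge1$. For $0<x<y<\delta n$, we also have $(x/y)^{k+1}\le\Theta_{k,n}(x)/\Theta_{k,n}(y)\le1$, and this ratio converges by (C3). Therefore $\Theta_k$ exists and is positive and continuous.

The next estimate is proved in Appendix~\ref{app}. Note that $\sfD_{k,n}$ is concentrated on $\Delta_\fin$.

\begin{lem}\label{lem:tail}
For $a>0$ and $0<b<1$, the function $W(x,y):=1+y^a+(y-x)^{-b}$ satisfies $\sup_{n\ge n_0}\int W\,d\mu_n<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
Theorem~\ref{thm:PB}, applied with $s_n=\varphi_n(x)$, $t_n=\varphi_n(y)$, and $c=y$, shows that $\sfD_{k,n}(Q(x,y))$ converges in $L^1$ to the right side of~\eqref{eq:quad}.

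The sets $\{W\le R\}$ are compact, so Lemma~\ref{lem:tail} makes $(\mu_n)$ bounded and tight. Let $\mu$ be a subsequential weak limit. The births in a time interval are at most as numerous as the $k$-simplices appearing in it, and likewise for deaths and $(k+1)$-simplices. On intervals with endpoints in $(0,\infty)$, the normalized expectations of these simplex counts converge to the increments of the continuous functions $\Theta_k(z)$ and $z\Theta_k(z)/(k+2)$. Hence $\mu$ charges no line $\{x=z\}$ or $\{y=z\}$ with $0<z<\infty$. The quadrants are thus continuity sets, and $\mu$ satisfies~\eqref{eq:quad}.

By inclusion--exclusion on a fine grid, every $f\in C_c(\Delta)$ is a uniform limit of linear combinations of indicators of quadrants. So~\eqref{eq:quad} determines a unique finite measure $\sfD_k$, and $\mu_n\to\sfD_k$ weakly. Since the masses $\mu_n(\Delta)$ are bounded, the same approximation gives $\int f\,d\sfD_{k,n}\to\int f\,d\sfD_k$ in $L^1$ for $f\in C_c(\Delta)$.

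Now let $f$ be as in~(2). Choose $a$ and $b$ with $\omega:=\alpha/a+\gamma/b<1$, so that $|f|\le4CW^\omega$. Extend $W$ by $\infty$ on $\{y=\infty\}$. The portmanteau theorem gives $\int W\,d\sfD_k<\infty$. Thus $\sfD_k$ is concentrated on $\Delta_\fin$ and $f$ is integrable. The integral of $|f|$ over $\{W>R\}$ is $O(R^{\omega-1})$, uniformly for the measures $\mu_n$ and $\sfD_k$. Multiplying $f$ by a compactly supported continuous cutoff that equals $1$ on $\{W\le R\}$, and letting $R\to\infty$, proves~(2). Part~(2) covers all bounded continuous $f$, which gives the remaining assertion of~(1).
\end{proof}

\appendix
\section{Tail Estimates for Persistence Diagrams}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
All constants below are independent of $n\ge n_0$.

\emph{Classes alive at a given time.}
By~\cite[Theorem~3.6]{HK19}, for every $\ell\in\mathbb N$ there is $C_{k,\ell}$ such that
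\[
\E[\beta_k(X_n(t))]\le C_{k,\ell}\,n^{k+1}q(t)\,(nr(t))^{-\ell}\qquad\text{whenever }r(t)>0.
\]
Combine this with~\eqref{eq:clock} and $\Theta_{k,n}(z)\le(z/\delta)^{k+1}$, and note that the full simplex has no homology. For every $\ell$, we obtain
\begin{equation}\label{eq:alive}
\mu_n(x\le z<y)\le C_\ell z^{-\ell},\qquad z\ge1.
\end{equation}

\emph{Short lifetimes.}
We claim that, for every $\eta\in(0,1)$,
\begin{equation}\label{eq:short}
\mu_n(y\le R,\ y-x\le h)\le C_\eta R^{k+2}h^\eta,\qquad R\ge1,\quad0<h\le1.
\end{equation}
We first count short pairs by incidences, as in~\cite[Lemma~A.1]{HK26}. Let $\kappa(\sigma)$ be the appearance time of $\sigma$ in $\tilde X_n$. Order the simplices by $\kappa$, with faces first, and apply the standard column reduction to the boundary matrix $\partial_{k+1}$. The points of the diagram are the pairs $(\kappa(\sigma),\kappa(\tau))$ of distinct times with $(\sigma,\tau)$ a pivot~\cite{ZC}. The number of pivots in a lower-left block equals the rank of that block of $\partial_{k+1}$~\cite{CEM}.

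For an interval $I$, let $\partial_I$ be the submatrix whose rows and columns appear at times in $I$. Since faces never appear after their cofaces, $\rank\partial_I$ counts the pivots with both times in $I$. Apply this to $I$ and to each single time in $I$. The number of points of the diagram in $I\times I$ is then $\rank\partial_I-\rank\partial'_I$, where $\partial'_I$ keeps only the entries whose two times agree. This difference is at most the number of nonzero entries of $\partial_I-\partial'_I$.

Now take $I=[ih,(i+2)h)$ for the integers $0\le i\le R/h$. It follows that the number of points with $y\le R$ and $y-x\le h$ is at most twice the number of pairs $\sigma\subset\tau$, of dimensions $k$ and $k+1$, with
\begin{equation}\label{eq:event}
0<\kappa(\tau)-\kappa(\sigma)\le2h,\qquad\kappa(\tau)\le3R.
\end{equation}

Fix such a $\sigma\subset\tau$ in the full simplex. Let $U$ be the largest weight of a face of $\sigma$, and let $U'$ be the largest weight of the remaining faces of $\tau$. These are independent, with distribution functions $q$ and $r$. Denote left limits by $q(t-)$ and $r(t-)$, with value $0$ at $t=0$. We have $t\le\varphi_n(z)$ if and only if $nr(t-)\le z$. Thus $\kappa(\sigma)=nr(U-)$ and, with $H:=nr(U'-)$, the event~\eqref{eq:event} implies
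\[
0<H\le3R,\qquad U'\le\varphi_n(3R),\qquad U\in J:=\{s<U'\mid nr(s-)\ge H-2h\}.
\]
Given $U'$, the set $J$ is an interval ending at $U'$, or is empty. For $s\in J$, inequality~\eqref{eq:qr} for left limits gives $q(s-)\ge q(U'-)\max\{1-2h/H,0\}^{k+1}$. Hence, on $\{0<H\le3R\}$,
\[
\P(U\in J\mid U')\le(k+1)\,q(U'-)\min\{1,2h/H\}\le(k+1)\,q(\varphi_n(3R))\,(2h/H)^\eta.
\]
By~\eqref{eq:clock}, $\P(H\le z)=r(\varphi_n(z))\le z/(\delta n)$ for all $z\ge0$. So $\E[H^{-\eta}\1_{\{0<H\le3R\}}]\le C_\eta R/n$. Summing over the at most $n\binom n{k+1}$ pairs and dividing by $N_n$ gives the bound $C_\eta\Theta_{k,n}(3R)Rh^\eta$. This proves~\eqref{eq:short}.

\emph{Conclusion.}
A point with $y\le2$ either has $y-x\le1$ or is alive at time $1$. Thus $\mu_n(y\le2)$ is bounded. For $R\ge2$, a point with $R<y\le2R$ either has $y-x\le h$ or is alive at a multiple of $h$ in $[R/2,2R]$. Therefore
\[
\mu_n(R<y\le2R)\le CR^{k+2}h^{1/2}+C_\ell R^{1-\ell}/h.
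\]
Given $m\ge1$, take $h=R^{-2(m+k+2)}$ and $\ell$ large. Summing over dyadic ranges gives $\mu_n(y>R)\le C_mR^{-m}$, so $\int(1+y^a)\,d\mu_n$ is bounded. Finally,
\[
\mu_n(y-x\le h)\le C_\eta R^{k+2}h^\eta+C_mR^{-m}.
\]
Take $R=2h^{-\epsilon}$ with $\epsilon$ small, $\eta$ close to $1$, and $m$ large. The right side is then $O(h^{b'})$ for some $b'>b$, so $\int(y-x)^{-b}\,d\mu_n$ is bounded as well.
\end{proof}

\end{document}
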